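\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\ket}[1]{{\vert{#1}\rangle}}
\newcommand{\bra}[1]{{\langle{#1}\vert}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\medskip\noindent{\bfseries #1}\quad}
\newcommand{\fin}{\hfill$\square$\par\medskip}

\begin{document}

\title{\sl Rabi Frequencies of the Highly Excited N--Level System\\
without the Rotating--Wave Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Fujii's models of an $n$--level atom coupled to an oscillator or to
an $su(1,1)$ mode. For high excitation number $m$ we determine their levels
and Rabi frequencies, with no truncation and no rotating--wave approximation.

We prove an explicit quantization condition, uniform in the atomic splitting
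up to the size at which neighbouring multi cat states become resonant. For
fixed parameters we prove an asymptotic expansion to all orders. The matrix
elements of coherent operators give exactly its part linear in the splitting.

For the ordinary Rabi model we obtain an explicit formula with remainder
$O(m^{-1}\log m)$, in place of the remainder $O(m^{-1/2+\varepsilon})$ of
Boutet de Monvel and Zielinski. Finally we show that at resonance the
rotating--wave Rabi frequency can be wrong at leading order.
\end{abstract}

\section{Introduction}

Coherent operators diagonalize an oscillator subject to a constant force, and
their analogues for $su(1,1)$ and $su(2)$ do the same for those algebras
\cite{Pe}. They are therefore the natural starting point for an atom strongly
coupled to a radiation mode, with the atomic splitting $\Delta$ as the
perturbation. For two levels this idea appears in \cite{FKU}, \cite{Fr},
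\cite{Fu2}, \cite{Ir}.

Fujii \cite{Fu} extended it to $n$ levels. He introduced multi cat states and
expressed level shifts and Rabi frequencies through matrix elements of
coherent operators. His derivation keeps two values of the excitation number
and then makes the rotating--wave approximation (RWA). Neither step comes with
an error estimate. The oscillator case is now known as the $\mathbf Z_n$ Rabi
model, see \cite{Al}, \cite{Zh}, \cite{Lo}. For $n=2$ Braak \cite{Br}
described the spectrum implicitly, by the zeros of transcendental functions.

The sharpest explicit result for high levels that we know of is due to Boutet
de Monvel and Zielinski \cite{BZ}. In the oscillator case they proved that the
$m$--th level of a symmetry sector is $m-g^2$, plus an explicit term of size
$m^{-1/4}$ linear in $\Delta$, plus $O(m^{-1/2+\varepsilon})$. They allow more
general off--diagonal entries than we do, but for $n\ge3$ they require the
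atomic energies to lie within $1/(\pi\sqrt n)$ of their mean. Their formula is
the input to recent work on level statistics \cite{Ru}, \cite{LLSB}. Ianovich
\cite{Ia} proved the corresponding three--term formula for the two--photon
model. For $n=2$ and large $\Delta$, Batchelor and Li \cite{BL} confine each
high level to within one quantum of its unperturbed position.

In this paper we go beyond first order in $\Delta$, for every $n\ge2$ and
without a smallness condition. Put $h=m^{-1/2}$ for the oscillator and
$h\simeq m^{-1}$ for $su(1,1)$. We prove the following.
\begin{enumerate}
\item A closed quantization condition holds uniformly for
$|\Delta|=O(h^{-1/2})$ (Theorem 1). This is the scale on which the resonances
of \cite{Fu} occur. For fixed $\Delta$ its error is $O(h^{3/2})$.
\item For fixed $\Delta$ each level has a complete expansion in $h^{1/2}$ and
$\log h$ (Theorem 2). We compute the terms of orders $h$ and $h^{3/2}\log h$.
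For the ordinary Rabi model we compute everything up to $O(m^{-1}\log m)$.
\item For fixed $\Delta$ these levels govern the oscillations of the multi cat
states uniformly for all times (Theorem 3). On the other hand, there are
resonances at which the RWA frequency tends to zero while the true level
spacing stays above $0.18$.
\end{enumerate}

Our starting point is that, on a suitable circle, the differential equation of
the holomorphic representation (used for instance in \cite{Br}, \cite{Zh}) is
exactly a periodic level crossing problem without turning points. The tools for
level crossings are not ours. They are the Landau--Zener matrix \cite{Ze} and
normal forms to all orders, from which Colin de Verdi\`ere obtained
Bohr--Sommerfeld rules for hermitian systems \cite{CLP}, \cite{CV}; see also
\cite{WZ}. Our system is not hermitian and we need its phases explicitly, so
we prove the version required. For $n=2$ the outcome has the form of the
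Landau--Zener--St\"uckelberg formula for a classically driven qubit \cite{SAN}.

\section{Coherent Operators in the Holomorphic Representation}

We take the mode frequency as the unit of energy, fix $g>0$, and put
\[
H_0=L_3+g(L_++L_-).
\]
As in \cite{Fu}, $\{L_+,L_-,L_3\}$ means $\{a^\dagger,a,a^\dagger a\}$ in case
(N) and $\{K_+,K_-,K_3\}$ in case (K). The facts in the first two subsections
are standard \cite{Pe}.

\subsection{The Oscillator}
States are entire functions, with $\ket k=z^k/\sqrt{k!}$, $a^\dagger=z$ and
$a=\partial_z$. Thus $H_0=P\partial_z+Q$ with $P=z+g$ and $Q=gz$. We set
$\Omega=1$ and $E(x)=x-g^2$. The eigenvalues of $H_0$ are $E(m)$, $m\ge0$, with
normalized eigenfunctions
\[
f_m=\e^{-g(a^\dagger-a)}\ket m=\e^{-g^2/2-gz}\,\frac{(z+g)^m}{\sqrt{m!}} .
\]

\subsection{The Algebra $su(1,1)$}
Let $K>0$ and $2g<1$. States are holomorphic in the unit disc, with
$\ket k=\sqrt{(2K)_k/k!}\,z^k$ and
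\[
K_+=z^2\partial_z+2Kz,\qquad K_-=\partial_z,\qquad K_3=z\partial_z+K .
\]
Now $P=gz^2+z+g$ and $Q=K(1+2gz)$. We set $\Omega=\sqrt{1-4g^2}$,
$E(x)=\Omega(x+K)$ and $\xi=2g/(1+\Omega)$. The roots of $P$ are $-\xi$ and
$-1/\xi$. The eigenvalues are again $E(m)$, and the generalized coherent
operator gives the normalized eigenfunctions
\[
f_m=\sqrt{\frac{(2K)_m}{m!}}\;\frac{(1-\xi^2)^K(z+\xi)^m}{(1+\xi z)^{m+2K}} .
\]

\subsection{Restriction to a Circle}
For large real $x$ we define a small parameter $h=h(x)$, a circle, and three
$2\pi$--periodic functions of $\theta$:
\[
\begin{array}{c|c|c}
 &\mbox{(N)}&\mbox{(K)}\\ \hline
h& x^{-1/2}&(x+K)^{-1}\\
z& \e^{i\theta}/h&\e^{i\theta}\\
w=P/z&1+gh\e^{-i\theta}&1+2g\cos\theta\\
d&-2g\cos\theta&\Omega/w-1\\
\gamma&\exp\bigl(ig^2\int_0^\theta \e^{-2is}w(s)^{-1}ds\bigr)&w^{-K}
\end{array}
\]
In case (N), $\gamma$ is periodic because the integrand has only negative
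Fourier modes. Direct substitution gives
\begin{equation}\label{eq:kappa}
\frac{E(x)-Q}{w}=x+\frac dh-i\frac{\gamma'}{\gamma}.
\end{equation}
The functions $w$ and $\gamma$ are analytic and nonzero near $h=0$. The
function $d$ is real and even, has mean zero, and satisfies $d'>0$ on
$(0,\pi)$.

Fix $n\ge2$ and put $\sigma=\e^{2\pi i/n}$, $\theta_p=\pi p/n$ and
$w_0=w|_{h=0}$. In both cases
\begin{equation}\label{eq:diff}
w_0(\theta)\,w_0(\theta+2\theta_p)\,\{d(\theta+2\theta_p)-d(\theta)\}
=4g\Omega\sin\theta_p\,\sin(\theta+\theta_p).
\end{equation}
We shall also use
\[
\alpha_p=2d'(\theta_p)=\frac{4g\Omega\sin\theta_p}{w_0(\theta_p)^2},\qquad
\vartheta(\theta)=\int_0^\theta\frac{\Omega\,ds}{w_0(s)},\qquad
\vartheta_p=\vartheta(\theta_p).
\]
In case (N), $\vartheta_p=\theta_p$. In case (K),
$\tan(\vartheta_p/2)=\sqrt{(1-2g)/(1+2g)}\,\tan(\theta_p/2)$. In both cases
$0=\vartheta_0<\vartheta_1<\dots<\vartheta_n=\pi$.

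\section{Matrix Elements and the Landau--Zener Matrix}

\subsection{Matrix Elements of a Periodic Perturbation}
Let $v$ be a real $n$--periodic sequence with mean zero,
\[
v(k)=\sum_{p=1}^{n-1}v_p\sigma^{pk},\qquad v_{n-p}=\bar v_p,\qquad
\|v\|=\max_k|v(k)| .
\]
Define $V\ket k=v(k)\ket k$, so that $(Vf)(z)=\sum_pv_pf(\sigma^pz)$, and put
\[
W_{kl}=\langle f_k,Vf_l\rangle,\qquad \Theta_m=W_{mm}.
\]
In the scheme of \cite{Fu}, $\Theta_m$ is the level shift and $2|W_{kl}|$ is
the Rabi frequency at a resonance between $k$ and $l$. In case (N), with
$U(z)=\e^{za^\dagger-\bar za}$,
\begin{equation}\label{eq:WN}
W_{kl}=\sum_pv_p\,\sigma^{pl}\,\e^{ig^2\sin2\theta_p}\,
\bra kU(g-g\sigma^p)\ket l .
\end{equation}

\head{Lemma 1}{\it Fix $v$ and let $h=h(m)$. Then $W_{kl}=O(h^{1/2})$ as
$m\to\infty$, uniformly for $|k-m|,|l-m|\le h^{-1/2}$.}

\head{Proof}For a contour around the root $-g$ (resp.\ $-\xi$) of $P$ we have
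\[
\langle f_k,f\rangle=\frac{\Omega}{2\pi i}\oint\frac{f\,dz}{Pf_k}.
\]
Indeed, both sides are continuous in $f$ and equal $\delta_{kl}$ for $f=f_l$.
Take $f=Vf_l$ and move the contour to the circle with $x=m$. By
(\ref{eq:kappa}), $f_m$ is a constant times
$\gamma\exp(im\theta+\frac ih\int_0^\theta d)$ there. Also
$f_l/f_m=a_l\e^{i(l-m)\vartheta}$ with $a_l$, $1/a_l$ and $a_l'$ bounded: in
case (N), $a_l=(m^{l-m}m!/l!)^{1/2}w^{l-m}$, and in case (K), $a_l$ is a
constant close to $1$.

So $W_{kl}$ is a sum over $p$ of integrals with amplitudes bounded in $C^1$.
Up to constants their phases are
$h^{-1}\{\int_\theta^{\theta+2\theta_p}d+O(h^{1/2})\}$, with the error measured
in $C^2$. By (\ref{eq:diff}) the critical points are nondegenerate, and van der
Corput's lemma \cite[Ch.~VIII]{St} gives the bound.\fin

\subsection{The Landau--Zener Matrix}
For complex $b,c$ put $\mu=bc$ and consider
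\begin{equation}\label{eq:LZ}
\frac{dZ}{d\tau}=i\begin{pmatrix}\tau/2&b\\ c&-\tau/2\end{pmatrix}Z .
\end{equation}
Weber's functions give the fundamental matrices
\[
Z_+=\e^{-\pi\mu/4}\begin{pmatrix}
D_{i\mu}(\e^{-i\pi/4}\tau)&-b\,\e^{i\pi/4}D_{-i\mu-1}(\e^{i\pi/4}\tau)\\
c\,\e^{-i\pi/4}D_{i\mu-1}(\e^{-i\pi/4}\tau)&D_{-i\mu}(\e^{i\pi/4}\tau)
\end{pmatrix}
\]
and $Z_-=Z_+S$, where
\begin{equation}\label{eq:S}
S=\begin{pmatrix}
\e^{-\pi\mu}&\dfrac{\sqrt{2\pi}\,b\,\e^{i\pi/4-\pi\mu/2}}{\Gamma(1+i\mu)}\\[3mm]
-\dfrac{\sqrt{2\pi}\,c\,\e^{-i\pi/4-\pi\mu/2}}{\Gamma(1-i\mu)}&\e^{-\pi\mu}
\end{pmatrix},\qquad \det S=1 .
\end{equation}
With $\sigma_3=\mathrm{diag}(1,-1)$, the classical expansions
\cite[\S\S16.5--16.52]{WW} state that
\begin{equation}\label{eq:LZas}
Z_\pm\sim\Bigl(1+\sum_{l\ge1}Z_l\tau^{-l}\Bigr)
\exp\Bigl\{i\sigma_3\Bigl(\frac{\tau^2}4+\mu\log(\pm\tau)\Bigr)\Bigr\}
\end{equation}
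as $\tau\to\infty$ in $|\arg(\pm\tau)|\le\pi/8$, uniformly for bounded $b,c$.
The right side is the unique formal solution of (\ref{eq:LZ}) of this shape.

\section{N--Level System without the Rotating--Wave Approximation}

Let $\Sigma_1\mathbf e_j=\mathbf e_{j+1}$ and
$\Sigma_3\mathbf e_j=\sigma^j\mathbf e_j$ on $\mathbf C^n$, with indices modulo
$n$. The Hamiltonian of \cite{Fu} is
\begin{equation}\label{eq:H}
H=\mathbf 1\otimes L_3+g(\Sigma_1\otimes L_++\Sigma_1^\dagger\otimes L_-)
+\tfrac12(\bar\Delta\Sigma_3+\Delta\Sigma_3^\dagger)\otimes\mathbf 1 .
\end{equation}
For each $q$ modulo $n$ the vectors $\mathbf e_{k+q}\otimes\ket k$, $k\ge0$,
span an invariant sector. On it $H$ acts as
\begin{equation}\label{eq:sector}
H_0+V,\qquad v(k)=\re(\bar\Delta\sigma^{k+q}).
\end{equation}
The copies $\Psi_{m,q}$ of $f_m$ in the $n$ sectors are the multi cat states of
\cite{Fu}. In this section $v$ is arbitrary, which amounts to allowing
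arbitrary atomic energies.

Write the eigenvalues of $H_0+V$ in increasing order as $E(x_m)$, $m\ge0$. By
the min--max principle $x_m$ is continuous in $v$, and
$|x_m-m|\le\|v\|/\Omega$. We fix any $\beta>0$ and assume
\begin{equation}\label{eq:range}
\|v\|\le\beta\,h(m)^{-1/2}.
\end{equation}
Then $h(x_m)/h(m)\to1$. Constants below depend on $n,g,K,\beta$, but not on $m$
or $v$. Our error term is
\[
\err=\nu^2h^{3/2}+\nu^3h^2|\log h|,\qquad \nu=1+\|v\| .
\]
It is $O(h^{3/2})$ for bounded $v$, and $O(h^{1/2}|\log h|)$ throughout
(\ref{eq:range}).

\head{Definition}For $1\le p\le n-1$ we introduce the following functions of
$x$:
\begin{align}
\chi_p&=\begin{cases}
2x\theta_p-4g\sqrt x\sin\theta_p+g^2\sin2\theta_p-\pi/4&\mbox{(N)}\\
2(x+K)\vartheta_p-2K\theta_p-\pi/4&\mbox{(K)}
\end{cases}\label{eq:chi}\\
\lambda_p&=v_p\,\e^{i\chi_p}\sqrt{\frac{h}{4g\Omega\sin\theta_p}},\qquad
\mu_p=|\lambda_p|^2,\\
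\ell_p&=\mu_p\log\frac{4\alpha_p}{h}
+2\sum_{p'\ne n-p}\mu_{p'}\log\Bigl|\tan\frac{\theta_p+\theta_{p'}}2\Bigr|,\\
\zeta_p&=-\frac{\sqrt{2\pi}\;\bar\lambda_p\,\e^{i\ell_p-\pi\mu_p/2}}
{\Gamma(1+i\mu_p)}.\label{eq:zeta}
\end{align}
The $\mu_p$ are bounded under (\ref{eq:range}), so
$|\zeta_p|^2=1-\e^{-2\pi\mu_p}$ stays away from $1$. Starting from $\eta_0=0$
and using the principal argument, put
\begin{equation}\label{eq:Phi}
\eta_p=\eta_{p-1}+\arg\bigl(1+\zeta_p\e^{-2i\eta_{p-1}}\bigr),\qquad
\Phi(x)=x+\frac{\eta_{n-1}}{\pi}.
\end{equation}
Our aim is to show that the levels are given by $\Phi(x)=m$.

\head{The System on the Circle}Let $f$ be an eigenfunction with eigenvalue
$E(x)$, so that $Pf'+Qf+Vf=E(x)f$. In case (N), $f$ is entire. In case (K) the
functions $f(\sigma^jz)$ solve a linear system which is regular for
$\xi<|z|<1/\xi$, so $f$ extends across the unit circle. In either case we may
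regard $f$ as a periodic function of $\theta$. Put
\[
F_j(\theta)=\e^{-ix\theta}\,(f/\gamma)(\theta+2\theta_j),\qquad u_p=hv_p,
\qquad u_0=0 .
\]
Let $d_j,w_{(j)},\gamma_j$ be the values of $d,w,\gamma$ at
$\theta+2\theta_j$. By (\ref{eq:kappa}) the nowhere vanishing vector $F$
satisfies the exact equation
\begin{equation}\label{eq:system}
hF'=i(\mathbf d+B)F,\qquad \mathbf d=\mathrm{diag}(d_j),\qquad
B_{jk}=-\frac{u_{k-j}\,\gamma_k}{w_{(j)}\gamma_j}.
\end{equation}
For $j\ne k$ we have $d_j=d_k$ only if
$\theta+2\theta_j\equiv-(\theta+2\theta_k)$ modulo $2\pi$. Crossings therefore
occur only at $\theta\in\frac\pi n\mathbf Z$. They occur in disjoint pairs,
with arguments $\pm\theta_p$, $1\le p\le n-1$.

We treat (\ref{eq:system}) by formal power series in the independent variables
$u=(u_1,\dots,u_{n-1})$ and $h$, with coefficients smooth in $\theta$. Degree
means total degree. Symbols such as $O(u^2)$ or $O(u^3,u^2h)$ list the lowest
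monomials that may occur. A series is evaluated by truncating it at a high
degree. Since $|u|=O(h^{1/2})$, the resulting errors can be made smaller than
any given power of $h$, and we write them as $O(h^\infty)$.

\head{Lemma 2}{\it Divide the indices into blocks so that, on a closed
interval, $d_j\ne d_k$ whenever $j$ and $k$ lie in different blocks. There is a
unique series $G=1+O(u)$, with block diagonal part $1$, such that
\[
(\mathbf d+B)G+ihG'=G\Lambda
\]
with $\Lambda$ block diagonal. The substitution $F=G\tilde F$ formally gives
$h\tilde F'=i\Lambda\tilde F$. If all blocks have size one, then
\begin{equation}\label{eq:Lambda}
\Lambda_j=d_j+\sum_{k\ne j}\frac{B_{jk}B_{kj}}{d_j-d_k}+O(u^3,u^2h).
\end{equation}}

\head{Proof}Write $G=1+U$, and let bd and od denote the block diagonal part and
the rest. The equation splits into
\[
\Lambda=\mathbf d+(BG)_{\rm bd},\qquad
U\mathbf d-\mathbf dU=(BG)_{\rm od}+ihU'-U(BG)_{\rm bd}.
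\]
The second relation determines $U$ degree by degree, starting with
$U_{kj}=B_{kj}/(d_j-d_k)+O(u^2,uh)$. The first then gives
(\ref{eq:Lambda}).\fin

Away from the crossings take blocks of size one, and put
$y(\theta)=\e^{ix\theta}(G^{-1}F)_0$. By uniqueness, a shift of $\theta$ by
$2\pi/n$ permutes the indices of $G$ cyclically. Hence $y$ is $2\pi$--periodic
and
\[
(G^{-1}F)_j=\e^{-ix\theta}y(\theta+2\theta_j).
\]
Introduce the real phase
\begin{equation}\label{eq:Xi}
\Xi(\theta)=x\theta+\frac1h\int_0^\theta d
-\sum_{p=1}^{n-1}\mu_p\log\Bigl|\tan\frac{\theta+\theta_p}2\Bigr| .
\end{equation}
It is odd because $\mu_{n-p}=\mu_p$, and
$\Xi(\theta+2\pi)=\Xi(\theta)+2\pi x$. From (\ref{eq:diff}) and
(\ref{eq:Lambda}),
\begin{equation}\label{eq:XiL}
\Lambda_0=h(\Xi'-x)+O(u^3,u^2h).
\end{equation}
For $0\le p\le n-1$ define the amplitudes $A_p=(A_p^+,A_p^-)^T$ midway between
crossings:
\[
y(\pm\theta)=A_p^\pm\,\e^{\pm i\Xi(\theta)}\qquad
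\mbox{at}\quad\theta=\theta_p+\frac{\pi}{2n}.
\]
They do not all vanish.

\head{Lemma 3}{\it Up to errors $O(h^\infty)\max_p|A_p|$ we have
\begin{equation}\label{eq:conn}
A_0^+=\rho_0A_0^-,\qquad A_p=M_pA_{p-1}\quad(1\le p\le n-1),\qquad
\e^{2\pi ix}A_{n-1}^+=\rho_nA_{n-1}^-,
\end{equation}
where $\rho_0$ and $\rho_n$ are $1+O(\err)$, and
\[
M_p=\e^{\pi\mu_p}\begin{pmatrix}1&\zeta_p\\ \bar\zeta_p&1\end{pmatrix}+O(\err).
\]}

\head{Proof}Let $\theta=\theta_p+s$ with $|s|\le\pi/2n$. Put $j$ and $k$ in one
block if $d_j=d_k$ at $s=0$, and decouple the blocks by Lemma 2. After a
translation of $\theta$, every block is either $\{0\}$ with $p\in\{0,n\}$, or
$\{0,-p\}$ with $1\le p\le n-1$. We begin with the pair. Label its members $+$
and $-$, so that $d_\pm=d(\pm\theta_p+s)$.

\smallskip\noindent{\it Step 1: normal form.}
The difference $d_+-d_-=\alpha_ps+O(s^2)$ has the sign of $s$. So
$t^2/2=\int_0^s(d_+-d_-)$ defines a smooth coordinate
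$t=\sqrt{\alpha_p}\,s+O(s^2)$ on the whole interval. Let $\Lambda^\circ$ be
half the trace of the block. After removing the factor
$\exp(\frac ih\int_0^s\Lambda^\circ)$, the block equation reads
$h\,dZ/dt=i\mathcal AZ$. Here $\mathcal A=t\sigma_3/2+O(u)$ is traceless, and
its part linear in $u$ is off--diagonal. We claim that a formal linear
substitution brings $\mathcal A$ to the form
\begin{equation}\label{eq:normal}
\frac{dT}{dt}\begin{pmatrix}T/2&\tilde b\\ \tilde c&-T/2\end{pmatrix},\qquad
T=t+O(u^2),
\end{equation}
with $\tilde b$ and $\tilde c$ independent of $t$.

Start from $T=t$ and $\tilde b=\tilde c=0$. Suppose that the difference between
$\mathcal A$ and (\ref{eq:normal}) begins in degree $k$ with
$\left(\begin{smallmatrix}r/2&r_+\\ r_-&-r/2\end{smallmatrix}\right)$. Add
$t^{-1}\int_0^tr$ to $T$, add $r_+(0)$ to $\tilde b$, and add $r_-(0)$ to
$\tilde c$. Then substitute $Z=\e^U\tilde Z$ with
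\[
U=\frac1t\begin{pmatrix}0&r_+(0)-r_+(t)\\ r_-(t)-r_-(0)&0\end{pmatrix}.
\]
This replaces $\mathcal A$ by $\e^{-U}\mathcal A\e^U+ih\,\e^{-U}(\e^U)'$, which
adds $[t\sigma_3/2,U]$ in degree $k$. The difference now begins in degree
$k+1$. The trace is still zero and the part linear in $u$ is still
off--diagonal, so $r=O(u^2)$ at every step. This proves the claim.

With $\tau=T/\sqrt h$, $b=\tilde b/\sqrt h$ and $c=\tilde c/\sqrt h$, the normal
form is exactly (\ref{eq:LZ}). The step $k=1$ gives
$\tilde b=B_{+-}(\theta_p)/\sqrt{\alpha_p}+O(u^2,uh)$, and likewise for
$\tilde c$. Therefore
\begin{equation}\label{eq:bc}
b=b_0+O(\nu^2h^{3/2}),\qquad c=\bar b_0+O(\nu^2h^{3/2}),\qquad
bc=\mu_p+O(\nu^3h^2),
\end{equation}
where
\[
b_0=-\bar v_p\sqrt{\frac h{4g\Omega\sin\theta_p}}\;
\frac{\gamma(-\theta_p)}{\gamma(\theta_p)}\bigg|_{h=0}.
\]
The last factor is $\e^{-ig^2\sin2\theta_p}$ in case (N) and $1$ in case (K).

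\smallskip\noindent{\it Step 2: comparison with the true solution.}
The function $T$ may be complex. This causes no difficulty, since $Z_\pm$ are
entire. The quantities $b$, $c$, $\im\tau$, $\im\tau^2$,
$\im(bc)\log h$ and $h^{-1}\im\Lambda^\circ$ are all bounded, because
$|u|^2=O(h)$. By (\ref{eq:LZas}), the matrices $Z_\pm(\tau)$, the scalar factor
and their inverses are then bounded on the interval. The same holds for the
exponential which solves a block of size one.

Collecting all blocks and undoing the substitutions, we get a matrix
$\mathcal F$ which solves (\ref{eq:system}) up to $O(h^\infty)$, with
$\mathcal F$ and $\mathcal F^{-1}$ bounded. So
$(\mathcal F^{-1}F)'=O(h^\infty)\mathcal F^{-1}F$, and $\mathcal F^{-1}F$ is
constant up to $O(h^\infty)\max|A_p|$. To this accuracy our pair is
$Z_-a^{\rm in}=Z_+a^{\rm out}$, with constant vectors related by
\begin{equation}\label{eq:inout}
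a^{\rm out}=Sa^{\rm in}.
\end{equation}

\smallskip\noindent{\it Step 3: phases.}
For fixed $s\ne0$ the variable $\tau$ is of order $h^{-1/2}$, and we insert
(\ref{eq:LZas}). This expansion can be generated by applying the recursion of
Lemma 2 to the normal form, in the variable $T$, and integrating the resulting
diagonal entries term by term. By homogeneity those entries are
\[
\pm\frac T2\pm\frac{\tilde b\tilde c}{T}
+\sum_{j\ge1,\ j+k\ge2}\mathrm{const}\cdot
(\tilde b\tilde c)^jh^kT^{1-2j-2k}.
\]
The product of all our substitutions thus diagonalizes (\ref{eq:system}). Its
diagonal is $1+O(u^2)$, since the part of each factor linear in $u$ is
off--diagonal. By the uniqueness in Lemma 2 it equals $G$ times that diagonal.
Absorbing the constant $\e^{ix\theta_p}$ into $a$, we obtain
\[
\e^{-ixs}y(\pm\theta_p+s)=a_\pm\,\e^{i\varphi_\pm(s)/h},
\]
with $a=a^{\rm in}$ for $s<0$ and $a=a^{\rm out}$ for $s>0$. Here $\varphi_\pm$
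is a formal primitive of $\Lambda_0(\pm\theta_p+s)$, and
\[
\varphi_\pm=\int_0^s\Lambda^\circ\pm\frac{T^2}4
\pm h\mu_p\log\frac{|t|}{\sqrt h}+O(u^3,u^2h)+O(u^3,u^2h)\log h .
\]
Note that $h\mu_p=u_pu_{n-p}/(4g\Omega\sin\theta_p)$ has degree two.

By (\ref{eq:XiL}), the part of $\varphi_\pm$ of degree at most two has
derivative $h\{\Xi'(\pm\theta_p+s)-x\}$. As $s\to0$ it equals
$\pm h\mu_p\log(\sqrt{\alpha_p/h}\,|s|)+o(1)$. These two properties determine
it on each side of $s=0$. The only singular term of $\Xi(\theta_p+s)$ is
$\mu_p\log|\tan(s/2)|$, so this part is
\[
h\{\Xi(\pm\theta_p+s)-xs\mp\Xi_p\},\qquad
\Xi_p=x\theta_p+\frac1h\int_0^{\theta_p}d-\frac{\ell_p}2 .
\]
At $s=\pm\pi/2n$ the rest of $\varphi_\pm/h$ is $O(\nu^3h^2|\log h|)$. Up to
factors $1+O(\nu^3h^2|\log h|)$ in each component, we conclude that
\[
a^{\rm in}=\begin{pmatrix}\e^{i\Xi_p}A^+_{p-1}\\ \e^{-i\Xi_p}A^-_p\end{pmatrix},
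\qquad
a^{\rm out}=\begin{pmatrix}\e^{i\Xi_p}A^+_p\\ \e^{-i\Xi_p}A^-_{p-1}\end{pmatrix}.
\]
Now solve (\ref{eq:inout}) for $A_p$, using $\det S=1$. Up to diagonal factors
of the same kind,
\[
M_p=\e^{\pi bc}\begin{pmatrix}1&S_{12}\e^{-2i\Xi_p}\\
-S_{21}\e^{2i\Xi_p}&1\end{pmatrix}.
\]
By (\ref{eq:chi}) we have
$b_0\e^{i\pi/4-2i\Xi_p}=-\bar\lambda_p\e^{i\ell_p}$. Hence (\ref{eq:S}),
(\ref{eq:zeta}) and (\ref{eq:bc}) give the stated form of $M_p$.

For the block $\{0\}$ at $\theta=0$ or $\pi$ the equation is scalar and $\Xi$
is smooth. By (\ref{eq:XiL}), $y\e^{-i\Xi}$ changes across the interval by a
factor $1+O(\nu^3h^2)$. Together with the periodicity of $y$, this gives the
first and last relations in (\ref{eq:conn}).\fin

We can now state the main result.

\head{Theorem 1 (Quantization Condition)}{\it For all sufficiently large $m$
and all $v$ satisfying (\ref{eq:range}), the equation $\Phi(x)=m$ has exactly
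one solution $x_m^*$ in $[m-n,m+n]$, and
\[
x_m=x_m^*+O(\err).
\]}

\head{Proof}Take $x=x_m$. The $M_p$ are bounded, so (\ref{eq:conn}) gives
$\max|A_p|\le C|A_0^-|$, and we may normalize $A_0^-=1$. By (\ref{eq:Phi}), the
product of the leading parts of the $M_p$ sends $(1,1)^T$ to
$R\,(\e^{i\eta_{n-1}},\e^{-i\eta_{n-1}})^T$, with $R>0$ bounded above and
below. The last relation in (\ref{eq:conn}) becomes
$\e^{2\pi i\Phi(x_m)}=1+O(\err)$. Thus $\Phi(x_m)$ is within $O(\err)$ of an
integer.

To identify the integer, replace $v$ by $\varepsilon v$ with
$0\le\varepsilon\le1$. The estimate is uniform in $\varepsilon$. The number
$\Phi(x_m)$ is continuous in $\varepsilon$ and equals $m$ at $\varepsilon=0$.
Since $\err\to0$, we get $\Phi(x_m)=m+O(\err)$.

We have $|\Phi(x)-x|<(n-1)/2$, so it remains to bound $\Phi'$ from below on
$[m-n,m+n]$. The definitions give
$d\zeta_p/dx=(-2i\vartheta_p+o(1))\zeta_p$. Differentiating (\ref{eq:Phi}),
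\[
\eta_p'+\vartheta_p=\frac{1-|\zeta_p|^2}{|1+\zeta_p\e^{-2i\eta_{p-1}}|^2}\,
(\eta_{p-1}'+\vartheta_p)+o(1).
\]
The fraction is bounded above and below by positive constants, and
$\vartheta_p>\vartheta_{p-1}$. By induction $\eta_p'+\vartheta_p\ge0$ for large
$m$. Hence $\Phi'\ge1-\vartheta_{n-1}/\pi>0$.\fin

\head{Theorem 2 (Complete Expansion)}{\it Evaluate $h$, $\chi_p$, $\lambda_p$
and $\mu_p$ at $x=m$. There are polynomials $\Pi_k$ in the $v_p$, the
$\e^{\pm i\chi_p}$ and $\log h$, with coefficients depending only on $n,g,K$,
such that for every $M$
\begin{equation}\label{eq:all}
x_m=m+\sum_{k=1}^Mh^{k/2}\,\Pi_k+o(h^{M/2}),
\end{equation}
uniformly for bounded $v$. The part of this series linear in $v$ is an
asymptotic expansion of $\Theta_m/\Omega$, and it begins with
$-\sqrt{2/\pi}\sum_p\im\lambda_p$. Moreover
\begin{align}
x_m=m+\frac{\Theta_m}{\Omega}
&-2\sum_{p,p'=1}^{n-1}
\Bigl(1+\operatorname{sgn}(p-p')-\frac{2\vartheta_p}{\pi}\Bigr)
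\re\lambda_p\,\im\lambda_{p'}\nonumber\\
&+\sqrt{\frac2\pi}\,\log\frac1h\,\sum_{p=1}^{n-1}\mu_p\re\lambda_p+O(h^{3/2}).
\label{eq:explicit}
\end{align}}

\head{Proof}The proof of Lemma 3 gives every quantity up to $O(h^\infty)$. Put
$u=hv$ there. Then $b$ and $c$ are $h^{1/2}$ times power series in $h$. The
logarithms of $\rho_0$, of $\rho_n$ and of the diagonal factors in $M_p$ have
the form $h^2(R_1+R_2\log h)$, with power series $R_1,R_2$. All coefficients
are polynomial in $v$, and $S$ is entire in $b,c$. So $\rho_0$, $\rho_n$ and
the $M_p$ are $1$ plus series of the type (\ref{eq:all}), evaluated at
$x=x_m$.

Eliminating the amplitudes from (\ref{eq:conn}) gives the same for
$\e^{2\pi ix_m}$. By Theorem 1, $\delta=x_m-m$ is $O(h^{1/2})$. Taking the
principal logarithm therefore expresses $\delta$ as such a series, evaluated at
$x=m+\delta$. Now $h(m+\delta)/h(m)$ and $\chi_p(m+\delta)-\chi_p(m)$ are
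analytic in $(\delta,h(m))$ near $(0,0)$. So we may expand about $x=m$ and
substitute the equation into itself. Each substitution gains a factor $h^{1/2}$
up to logarithms, and (\ref{eq:all}) follows.

Next replace $v$ by $\varepsilon v$. The levels of $H_0$ have spacing $\Omega$,
so ordinary perturbation theory gives
$x_m=m+\varepsilon\Theta_m/\Omega+O(\varepsilon^2)$, uniformly in $m$. Compare
this with (\ref{eq:all}) at $\varepsilon=0$ and at $\varepsilon=h^{M/4}$. The
linear part of the sum is then $\Theta_m/\Omega+O(h^{M/4})$, and $M$ is
arbitrary.

Finally, (\ref{eq:zeta}) gives
\[
\zeta_p(m+\delta)=-\sqrt{2\pi}\,\bar\lambda_p
\{1-2i\vartheta_p\delta+i\mu_p\log(1/h)+O(h)\}.
\]
Hence, up to $O(h^{3/2})$,
\[
\eta_p-\eta_{p-1}=\sqrt{2\pi}\,\Bigl\{\im\lambda_p+
\Bigl(2\vartheta_p\delta+2\eta_{p-1}-\mu_p\log\frac1h\Bigr)\re\lambda_p\Bigr\}
+2\pi\re\lambda_p\im\lambda_p .
\]
By Theorem 1, $\pi\delta=-\eta_{n-1}+O(h^{3/2})$. On the right we may therefore
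insert
\[
\eta_{p-1}=\sqrt{2\pi}\sum_{p'<p}\im\lambda_{p'}+O(h),\qquad
\delta=-\sqrt{2/\pi}\sum_{p'}\im\lambda_{p'}+O(h).
\]
Summing over $p$, and replacing the linear term by $\Theta_m/\Omega$, gives
(\ref{eq:explicit}).\fin

\section{Rabi Oscillations of the Multi Cat States}

We return to (\ref{eq:H}). Write $E_{m,q}$ for the $m$--th level in sector $q$,
and $\Theta_{m,q}$ for the corresponding $\Theta_m$.

\head{Theorem 3}{\it Fix $\Delta$ and let $\sum_q|C_q|^2=1$. As $m\to\infty$,
\[
\sup_{t\in\mathbf R}\Bigl\|\e^{-itH}\sum_qC_q\Psi_{m,q}
-\sum_qC_q\e^{-itE_{m,q}}\Psi_{m,q}\Bigr\|=O(h^{1/2}).
\]}

\head{Proof}Let $\psi=\sum_k\psi_kf_k$ be the $m$--th normalized eigenvector in
a sector. It suffices to show that $\sum_{k\ne m}|\psi_k|^2=O(h)$. We have
\[
\Omega(x_m-k)\psi_k=\langle f_k,V\psi\rangle,
\]
and $|x_m-m|\le1/2$ for large $m$. So $\sum(k-m)^2|\psi_k|^2$ is bounded. It
follows that $\sum|\psi_k|$ is bounded, and that the part of $\psi$ with
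$|k-m|>h^{-1/2}$ has norm $O(h^{1/2})$. For $0<|k-m|\le h^{-1/2}$, Lemma 1 now
gives $\langle f_k,V\psi\rangle=O(h^{1/2})$. Hence
$|\psi_k|\le Ch^{1/2}/|k-m|$, and we sum the squares.\fin

Thus a state in the $m$--th multiplet leaves it with probability $O(h)$ at any
time. Inside the multiplet it oscillates with the Rabi frequencies
$E_{m,q}-E_{m,q'}$. The first $M$ terms of (\ref{eq:all}) describe this motion
with error $o(1)$ for $|t|\le h^{-M/2}$. We now write out the main cases.

\head{Case (N), $n\ge3$}Only $v_1=\bar\Delta\sigma^q/2$ and $v_{n-1}=\bar v_1$
are nonzero. Put
\begin{gather*}
\kappa=2g\sin\frac\pi n,\qquad \mu=\frac{|\Delta|^2}{8\kappa\sqrt m},\qquad
X=2\kappa\sqrt m-\frac\pi4,\\
Y=\frac{2\pi(m+q)}n-\arg\Delta+g^2\sin\frac{2\pi}n .
\end{gather*}
By (\ref{eq:WN}),
$\Theta_{m,q}=|\Delta|\,\e^{-\kappa^2/2}L_m(\kappa^2)\cos Y$, where $L_m$ is
the Laguerre polynomial. This is the shift found in \cite{Fu}, apart from the
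phase $g^2\sin(2\pi/n)$. That phase comes from multiplying two coherent
operators and is omitted there. Since $\lambda_1=-i\sqrt\mu\,\e^{i(Y-X)}$ and
$\lambda_{n-1}=-i\sqrt\mu\,\e^{-i(Y+X)}$, formula (\ref{eq:explicit}) becomes
\begin{align}
E_{m,q}=m-g^2+\Theta_{m,q}&-\frac{2\mu}n\{2-(n-2)\cos2X\}\sin2Y\nonumber\\
&-\sqrt{\frac2\pi}\,\mu^{3/2}\log m\,\sin X\cos Y+O(m^{-3/4}).
\end{align}
Along each residue class of $m$ modulo $n$, the phase $X$ is dense modulo
$2\pi$. Also, $\sin2Y$ can vanish for all $m$ only when $n=4$ and $\arg\Delta$
is exceptional. Apart from that case, the remainder of the three--term formula
of \cite{BZ} is therefore $O(m^{-1/2})$ and, for $\Delta\ne0$, not
$o(m^{-1/2})$.

\head{Case (K), $n=2$}For $K=1/4$ and $3/4$ this is the two--photon Rabi model.
Take $\Delta$ real. Then $v_1=(-1)^q\Delta$ and $\vartheta_1=\arccos2g$, and
(\ref{eq:explicit}) supplies the term following those of \cite{Ia}:
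\begin{equation}
E_{m,q}=\Omega(m+K)+\Theta_{m,q}
-\frac{\Delta^2\arcsin2g}{2\pi g\,m}\,\sin2\chi_1+O(m^{-3/2}\log m),
\end{equation}
where $\chi_1=2(m+K)\arccos2g-\pi K-\pi/4$.

\head{Case (N), $n=2$}This is the ordinary Rabi model
$a^\dagger a+g\sigma_1(a+a^\dagger)+\Delta\sigma_3$. Let $\Delta>0$,
$\mu=\Delta^2/(4g\sqrt m)$ and $X=4g\sqrt m-\pi/4$. The equation $\Phi(x)=m$
says that $\im\{\e^{i\pi x}(1+\zeta_1)\}=0$ and $|x-m|<1/2$. The function
$\e^{i\pi x}\zeta_1$ varies slowly, and evaluating it at $m$ costs only
$O(\nu^2h^2)$. So, uniformly for $\Delta\le\beta m^{1/4}$,
\begin{equation}\label{eq:two}
E_{m,q}=m-g^2+\frac{(-1)^{m+q}}{\pi}
\arcsin\Bigl(\sqrt{1-\e^{-2\pi\mu}}\,\cos\tilde X\Bigr)+O(\err),
\end{equation}
where
\[
\tilde X=X+\mu\log(16g\sqrt m)-\arg\Gamma(1+i\mu).
\]

For fixed $\Delta$ we can go one order further. When $n=2$, the change
$u\to-u$ conjugates (\ref{eq:system}) by $\sigma_3$, and Step 1 of Lemma 3
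respects this symmetry. Hence $\tilde b$ and $\tilde c$ are odd in $u$. The
corrections to $b$ and $c$ in (\ref{eq:bc}) are then $h^{3/2}$ times a multiple
of $\Delta$, plus $O(h^{5/2})$. All other corrections in Lemma 3 are
$O(h^2|\log h|)$.

So (\ref{eq:two}) is accurate to $O(h^2|\log h|)$ except for a term linear in
$\Delta$, and Theorem 2 identifies all linear terms. We expand (\ref{eq:two})
using $\arg\Gamma(1+i\mu)=-\gamma_E\mu+O(\mu^3)$, where $\gamma_E$ is Euler's
constant. The result is
\begin{align}
E_{m,q}={}&m-g^2+(-1)^{m+q}\Delta\,\e^{-2g^2}L_m(4g^2)\nonumber\\
&+(-1)^{m+q}\sqrt{\frac2\pi}\,\mu^{3/2}
\Bigl\{\frac\pi3\cos^3X-\frac\pi2\cos X
-\bigl(\log(16g\sqrt m)+\gamma_E\bigr)\sin X\Bigr\}\nonumber\\
&+O(m^{-1}\log m).\label{eq:rabi}
\end{align}
In particular, the true size of the remainder in the three--term formula for
the Rabi model is $m^{-3/4}\log m$.

\head{Resonance}In the last case the RWA of \cite{Fu} predicts a resonance
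between $m$ and $m+1$ when $\Theta_{m,q}-\Theta_{m+1,q}=1$. The two levels
should then be split by the Rabi frequency $\mathcal R=2|W_{m,m+1}|$. By
(\ref{eq:WN}),
\[
\mathcal R=\frac{4g\Delta\,\e^{-2g^2}}{\sqrt{m+1}}\,
\bigl|L_m^{(1)}(4g^2)\bigr| .
\]
Fej\'er's formula \cite[Theorem 8.22.1]{Sz} gives
\[
\Theta_{m,q}=(-1)^{m+q}\sqrt{\frac{2\mu}\pi}\,\{\cos X+o(1)\},\qquad
\mathcal R=2\sqrt{\frac{2\mu}\pi}\,\{|\sin X|+o(1)\}.
\]
The phase $X$ tends to infinity with increments tending to zero, so we can
choose $m\to\infty$ with $X\to0$ modulo $2\pi$. Take $q\equiv m$ modulo $2$,
and let $\Delta$ solve the resonance condition exactly. Then $\mu\to\pi/8$ and
$\mathcal R\to0$. But (\ref{eq:two}) shows that all spacings near the $m$--th
level of this sector are at least
\[
1-\frac2\pi\arcsin\sqrt{1-\e^{-2\pi\mu}}+o(1)
=\frac2\pi\arcsin\e^{-\pi^2/8}+o(1),
\]
which exceeds $0.18$ for large $m$. The RWA frequency is therefore wrong at
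leading order. In this example $\Delta$ grows like $m^{1/4}$. It is not small
compared with $g$, but it is negligible compared with the coupling matrix
elements $g\sqrt m$.

\section{Discussion}

We have obtained the high levels and Rabi frequencies of the models (N) and (K)
of \cite{Fu} to all orders. The matrix elements of coherent operators form the
part linear in $\Delta$. The nonlinear part comes from interference among
$n-1$ Landau--Zener transitions. It is comparable to the linear part when
$|\Delta|$ is of order $h^{-1/2}$, and there the condition $\Phi(x)=m$ replaces
the RWA.

This bears on the qudit operations proposed in \cite{Fu}, which use transitions
between different multiplets. For fixed parameters and large $m$, Theorem 3
shows that these transitions are suppressed. The evolution acts instead as a
phase gate in the basis of multi cat states, with phases given by Theorem 2.

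Our results are asymptotic in $m$ at fixed $g$, and we have not made the
constants explicit. They do not cover low levels, a coupling $g$ growing with
$m$, or the finite dimensional $su(2)$ model of \cite{Fu}. In the last two
situations the leading phases are no longer real on our circle, and a
complex version of Lemma 3 seems to be needed.

\end{document}
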